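# A short proof of the orientability threshold for random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Wormald proved that, for large $k$, the $(w,k)$-orientability of a random $h$-uniform hypergraph has a sharp threshold, located where the $w$-density of the $(w,k+1)$-core passes $k$. We give a short elementary proof. It gives the threshold explicitly and covers every $k\ge2$, as well as $k=1$ when $h-w\ge2$. The main step bounds the largest violation of Hall's condition by adding one vertex at a time.

## 1. Introduction

Fix integers $h>w\ge1$ and $k\ge1$, and put $r=h-w$. An edge is an $h$-tuple of vertices, and its $h$ entries are its *incidences*. A *$(w,k)$-orientation* marks $w$ incidences in every edge so that no vertex receives more than $k$ marks.

Let $\mathcal G_{n,m,h}$ be the uniformly random simple $h$-uniform hypergraph on $[n]$ with $m$ edges. Let $\mathcal M_{n,m,h}$ have $m$ independent *random edges*, each uniform on $[n]^h$. Degrees and intersection sizes $|e\cap S|$ are counted with multiplicity. "A.a.s." means with probability tending to 1 as $n\to\infty$.

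For a vertex set $S$ of a hypergraph $H$, the *$w$-induced subgraph* $H_S$ has vertex set $S$ and an edge $e\cap S$ for each edge $e$ with $|e\cap S|>r$. For $S\ne\emptyset$, its *$w$-density* is
$$\kappa(H_S)=\frac1{|S|}\sum_e(|e\cap S|-r)_+ .$$
The *$(w,k+1)$-core* is $H_C$, where $C$ is the largest set for which all degrees in $H_C$ exceed $k$. This set exists because the property is closed under unions.

Define
$$g(x)=\mathbb E\,(\mathrm{Bin}(h,x)-r)_+,\qquad Q_j(\xi)=\mathbb P(\mathrm{Po}(\xi)\ge j),\qquad 
c^*=\inf_{\xi>0}\frac{k\,Q_{k+1}(\xi)}{g(Q_k(\xi))}.$$

**Theorem 1.** *Suppose $kr\ge2$. Then $0<c^*\le k/w$. Fix $\varepsilon\in(0,1)$, and let $H$ be $\mathcal M_{n,m,h}$ or $\mathcal G_{n,m,h}$. Each of the following properties holds a.a.s. if $m\le(1-\varepsilon)c^*n$, and fails a.a.s. if $m\ge(1+\varepsilon)c^*n$:*

* *(i) $H$ is $(w,k)$-orientable;*
* *(ii) the $(w,k+1)$-core of $H$ is empty or has $w$-density at most $k$;*
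* *(iii) no nonempty $S$ has $\kappa(H_S)\ge k$.*

In the excluded case $k=r=1$, the orientability threshold is that of the giant component [LP].

### Previous work

The graph case is due to Cain, Sanders and Wormald [CSW] and Fernholz and Ramachandran [FR]. The case $w=k=1$ was solved in [DGM+, FP, FM], and the remaining cases with $w=1$ by Fountoulakis, Khosla and Panagiotou [FKP].

For general $w$ and sufficiently large $k$, Theorem 1 is the main result of Gao and Wormald [GW, Corollaries 2.4, 2.7 and 2.8], who describe the threshold by a system of differential equations. They find the distribution and size of the core and then prove expansion estimates inside it.

The simplest earlier proof I know for general $w$ is Lelarge's [L]. He finds the threshold for (i) explicitly whenever $kr\ge2$. He introduces Gibbs measures on spanning subgraphs and uses negative dependence to prove that belief propagation is monotone. He then proves uniqueness of its fixed point on infinite unimodular trees and analyses the zero-temperature limit. His last step uses a combinatorial argument from [GW]. The method was extended in [LLM].

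### What is new

The contribution is the proof, in particular Section 4. There, a supermodularity inequality and a one-line averaging estimate replace both the analysis of the core in [GW] and the Gibbs-measure theory in [L]. We never need the distribution or the size of the core, so the auxiliary results of [GW] on random cores are bypassed rather than reproved. We obtain all three properties over Lelarge's whole parameter range.

The outside tools are Hall's theorem, the bounded differences inequality, and the Poisson approximation of a neighbourhood of fixed radius.

Several ideas are borrowed. Comparing systems on $n$ and $n+1$ vertices is the scheme of Aizenman, Sims and Starr [ASS]. The random tokens of Section 4 are a version of pinning [Mon]. These two ideas were combined for random linear equations and matrix ranks in [ACGM, CEG+]. The recursion in Section 5 is the usual one for cores [PSW, Mol]. Passing from an $o(n)$ defect to no defect by a density argument follows [L].

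## 2. The excess of a set

Define the *excess* of a vertex set, and the maximum excess, by
$$\Delta(S)=\sum_e(|e\cap S|-r)_+-k|S|,\qquad D=\max_S\Delta(S)\ \ge\ \Delta(\emptyset)=0 .$$
We write $\Delta_H$ and $D(H)$ when the hypergraph needs naming. Property (ii) says that $\Delta(C)\le0$. Property (iii) says that $\Delta(S)<0$ for all $S\neq\emptyset$.

Part (a) of the next lemma is the Hakimi-type criterion also used in [GW].

**Lemma 2.** *(a) $H$ is $(w,k)$-orientable if and only if $D=0$.*

*(b) $\Delta(S)\le\Delta(C)$ for every $S\supseteq C$.*

*Proof.* (a) Give each vertex $k$ slots and each edge $r$ slots. Try to place every incidence in a slot of its own, either at its vertex or at its edge. An orientation gives such a placement, by sending exactly the marked incidences to their vertices. Conversely, in any placement each edge sends at least $w$ incidences to vertices, and we mark $w$ of them.

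By Hall's theorem, a placement exists if and only if
$$\sum_{e\in A}|e\cap S|\le r|A|+k|S|$$
for all edge sets $A$ and vertex sets $S$. For given $S$ the worst choice is $A=\{e:|e\cap S|>r\}$, and the condition becomes $\Delta(S)\le0$.

(b) If $S\supsetneq C$, then some $v\in S$ has degree at most $k$ in $H_S$. This $v$ is not in $C$, because vertices of $C$ have degree above $k$ already in $H_C$. Removing $v$ from $S$ lowers the sum over edges by at most $k$, so it does not lower $\Delta$. Repeat until $S=C$. ∎

Thus (iii) ⇒ (i) ⇒ (ii). It suffices to prove (iii) below the threshold and the failure of (ii) above it.

## 3. A function of one variable

Fix $c>0$. Let $Y\sim\mathrm{Bin}(h-1,x)$ and $\psi(\xi)=\mathbb E(\mathrm{Po}(\xi)-k)_+$. We use the elementary identities
$$g'(x)=h\,\mathbb P(Y\ge r),\qquad h\,\mathbb E(Y-r)_+=hg(x)-xg'(x),\tag{1}$$
$$\psi'(\xi)=Q_k(\xi),\qquad \psi(\xi)=\xi Q_k(\xi)-kQ_{k+1}(\xi).\tag{2}$$
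The second identity in (1) follows by conditioning on the last of the $h$ trials. For $x\in[0,1]$, put
$$\Phi(x)=cg(x)-cxg'(x)+\psi(cg'(x)),\qquad F(x)=Q_k(cg'(x)).$$
The function $F$ is continuous and increasing, with $F(0)=0$ and $F(1)<1$. Let $\hat x$ be its largest fixed point. By (2),
$$\Phi(x)=cg(x)-kQ_{k+1}(cg'(x))\qquad\text{whenever }F(x)=x.\tag{3}$$

**Lemma 3.** *If $c<c^*$, then $\max\Phi=0$. If $c>c^*$, then $\max\Phi=\Phi(\hat x)>0$.*

*Proof.* We have $\Phi'(x)=cg''(x)(F(x)-x)$, and $g''>0$ on $(0,1)$. Since $F(0)=0$ and $F(1)<1$, the maximum of $\Phi$ is attained at a fixed point $x^*$ of $F$. With $\xi=cg'(x^*)$, equation (3) gives
$$\Phi(x^*)=cg(Q_k(\xi))-kQ_{k+1}(\xi).$$
If $c<c^*$, this is at most $0=\Phi(0)$.

Now let $c>c^*$. Choose $\xi>0$ with $cg(Q_k(\xi))>kQ_{k+1}(\xi)$, and put $x=Q_k(\xi)$. The convex function $\psi$ lies above its tangent at $\xi$, which has slope $x$. Hence
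$$\Phi(x)\ge cg(x)+\psi(\xi)-x\xi=cg(x)-kQ_{k+1}(\xi)>0 .$$
So $\max\Phi>0$ and $x^*>0$. It remains to show that $x^*=\hat x$.

For $0<x<1$, let $Z\sim\mathrm{Po}(cg'(x))$. The identities $\xi Q_k'(\xi)=k\,\mathbb P(\mathrm{Po}(\xi)=k)$ and $xg''(x)=hr\,\mathbb P(Y=r)$ give
$$\frac{xF'(x)}{F(x)}=kr\;\mathbb P(Z=k\mid Z\ge k)\;\mathbb P(Y=r\mid Y\ge r).$$
This is strictly decreasing in $x$, because the ratios $\mathbb P(Z=j)/\mathbb P(Z=k)$ for $j>k$ and $\mathbb P(Y=j)/\mathbb P(Y=r)$ for $r<j<h$ are strictly increasing. So $\log(F(x)/x)$ is a strictly concave function of $\log x$, and it vanishes at $x^*$ and $\hat x$. If $x^*<\hat x$, then $F(x)>x$ between them. This gives $\Phi(\hat x)>\Phi(x^*)$, a contradiction. ∎

## 4. An upper bound on the maximum excess

**Proposition 4.** *If $m/n\to c>0$, then $\mathbb E D(\mathcal M_{n,m,h})\le n\max\Phi+o(n)$.*

In this section a hypergraph may carry *tokens* on its vertices, possibly several on one vertex. A token at $u$ adds 1 to $\Delta(S)$ for every $S$ containing $u$. Adding an edge or a token raises $D$ by an amount between $0$ and $w$. For a list $U$ of vertices, $G+U$ denotes $G$ with one more token for each entry of $U$.

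Since $t\mapsto(t-r)_+$ is convex, $\Delta$ is supermodular:
$$\Delta(X\cup S)+\Delta(X\cap S)\ge\Delta(X)+\Delta(S).$$
If $S$ maximises $\Delta$, it follows that
$$\Delta(X\cup S)\ge\Delta(X)\quad\text{for every }X.\tag{4}$$
In particular, the union $S(G)$ of all maximisers of $\Delta_G$ is a maximiser. Since $\Delta$ is integer-valued, a single new token at $u$ gives
$$D(G+u)-D(G)=\mathbf 1\{u\in S(G)\}.\tag{5}$$

*Proof of Proposition 4.* Fix an integer $N\ge1$, and let $J$ be uniform on $\{1,\dots,N\}$. Let $P_n$ have vertex set $[n]$, with $\mathrm{Po}(cn)$ random edges and $J$ uniformly random tokens, all independent. We will show that
$$\mathbb ED(P_{n+1})-\mathbb ED(P_n)\le\max\Phi+O(1/N+N/n),\tag{6}$$
where implicit constants depend only on $c$ and $h$.

This suffices. Summing (6) gives $\limsup\mathbb ED(P_n)/n\le\max\Phi+O(1/N)$. Removing the tokens does not raise $D$. Changing the number of edges to $m$ changes $\mathbb ED$ by at most $w\,\mathbb E|\mathrm{Po}(cn)-m|=o(n)$. Finally, let $N\to\infty$.

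To prove (6), we build both hypergraphs from a common one. Put $\theta=(n/(n+1))^{h-1}$. Let $G$ have vertex set $[n]$, with $\mathrm{Po}(\theta cn)$ random edges and $J$ random tokens. Write $S=S(G)$ and $x=|S|/n$.

**Step 1: from $G$ to $P_n$.** We obtain $P_n$ by adding a Poisson number of random edges, with mean $(1-\theta)cn=c(h-1)+O(1/n)$. Given $G$, each one adds $g(x)$ to $\Delta(S)$ in expectation. Hence
$$\mathbb ED(P_n)\ge\mathbb ED(G)+c(h-1)\,\mathbb Eg(x)-O(1/n).\tag{7}$$

**Step 2: from $G$ to $P_{n+1}$.** Let $v=n+1$. The numbers of edges of $P_{n+1}$ that contain $v$ zero times, once, and more than once are independent Poisson variables. Their means are $\theta cn$, $\theta ch$ and $O(1/n)$.

Delete the edges of the third kind. Add edges of the second kind to raise their mean number to $ch$. Move each token at $v$ to a random vertex of $[n]$. These changes alter $\mathbb ED$ by $O(N/n)$.

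The resulting hypergraph $G^+$ is distributed as $G$ together with $v$ and $d\sim\mathrm{Po}(ch)$ new edges. The $i$th new edge consists of $v$ and an independent uniform tuple $f_i\in[n]^{h-1}$. Let $U$ list the $\ell=(h-1)d$ entries of $f_1,\dots,f_d$.

A vertex set either omits or contains $v$. Therefore $D(G^+)=\max_{X\subseteq[n]}\big(\Delta_G(X)+\varphi(X)\big)$, where
$$\varphi(X)=\max\Big\{\sum_i(|f_i\cap X|-r)_+,\ \ \sum_i(|f_i\cap X|+1-r)_+-k\Big\}.$$
The function $\varphi$ is nondecreasing, so by (4) we may restrict the maximum to $X\supseteq S$. For such $X$,
$$\varphi(X)\le\varphi(S)+|U\cap X|-|U\cap S| ,$$
because each entry of $U$ in $X\setminus S$ raises either sum by at most 1. Also $\Delta_G(X)+|U\cap X|\le D(G+U)$. We obtain the key inequality
$$D(G^+)\le\varphi(S)+D(G+U)-|U\cap S|.\tag{8}$$

**Step 3: averaging over the number of tokens.** Let $y(j)\in[0,1]$ be the expectation of $|S(G)|/n$ when $G$ is given exactly $j$ random tokens instead of $J$. Since $J$ is uniform on $N$ consecutive integers,
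$$\mathbb Ey(J+i)-\mathbb Ey(J)\le i/N.$$
Given $\ell$, the entries of $U$ are independent uniform vertices, independent of $G$. Adding them one at a time and using (5), we get
$$\mathbb E\big[D(G+U)-D(G)-|U\cap S|\ \big|\ \ell\big]=\sum_{i=0}^{\ell-1}\big(\mathbb Ey(J+i)-\mathbb Ey(J)\big)\le\frac{\ell^2}N .$$
As $\mathbb E\ell^2=O(1)$, inequality (8) yields
$$\mathbb ED(P_{n+1})\le\mathbb ED(G)+\mathbb E\varphi(S)+O(1/N+N/n).\tag{9}$$

**Step 4: computing $\mathbb E\varphi(S)$.** Given $G$ and $d$, the variables $Y_i=|f_i\cap S|$ are independent with law $\mathrm{Bin}(h-1,x)$, and
$$\varphi(S)=\sum_i(Y_i-r)_++\big(\#\{i:Y_i\ge r\}-k\big)_+ .$$
Given only $G$, the count $\#\{i:Y_i\ge r\}$ is Poisson with mean $cg'(x)$, by (1). Using (1) again,
$$\mathbb E[\varphi(S)\mid G]=chg(x)-cxg'(x)+\psi(cg'(x))=\Phi(x)+c(h-1)g(x).$$
Substitute this in (9) and subtract (7). Since $\mathbb E\Phi(x)\le\max\Phi$, we obtain (6). ∎

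## 5. A lower bound on the excess of the core

By Lemma 2(b), we may work with any superset of the core. We choose one defined by a local rule.

We use the standard description of neighbourhoods in $\mathcal M_{n,m,h}$ when $m/n\to c$. Consider the random rooted tree in which each vertex independently has $\mathrm{Po}(ch)$ child edges, each containing $h-1$ new vertices. To any fixed depth, the neighbourhood of a given vertex converges in distribution to this tree. The neighbourhood of a given edge converges to $h$ independent such trees, one rooted at each of its vertices.

To see this, explore breadth first. After boundedly many steps, each of the $m-O(1)$ unseen edges contains the current vertex independently with probability $(1+o(1))h/n$. The other entries of the edges so found are a.a.s. new and distinct.

**Proposition 5.** *If $m/n\to c>0$, then in $\mathcal M_{n,m,h}$ we have $\mathbb E\Delta(C)\ge n\Phi(\hat x)-o(n)$.*

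*Proof.* Let $A_0$ be the set of all incidences. For $t\ge0$, define:

* $B_t$, the set of incidences whose edge has at least $r$ *other* incidences in $A_t$;
* $A_{t+1}$, the set of incidences whose vertex has at least $k$ *other* incidences in $B_t$;
* $S_t$, the set of vertices with at least $k+1$ incidences in $B_t$.

By induction, $A_{t+1}\subseteq A_t$, and every incidence of the core lies in every $A_t$ and $B_t$. So $C\subseteq S_t$.

Let $a_e$ be the number of incidences of $e$ in $A_{t+1}$. If $a_e>r$, then each of them lies in $B_t$. Its vertex has $k$ further incidences in $B_t$, and so belongs to $S_t$. Thus $|e\cap S_t|\ge a_e$ in this case. Lemma 2(b) now gives
$$\Delta(C)\ge\Delta(S_t)\ge\sum_e(a_e-r)_+-k|S_t|.\tag{10}$$

For fixed $t$, these sets are determined by neighbourhoods of bounded depth, so limiting probabilities can be computed on the tree. There, whether the incidence joining a vertex to its parent edge lies in $A_t$ depends only on the subtree below that vertex. Call the probability of this event $x_t$.

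By (1), the number of incidences in $B_t$ that join a vertex to its child edges is Poisson with mean $cg'(x_t)$. Hence $x_0=1$ and $x_{t+1}=F(x_t)$, so $x_t\downarrow\hat x$. Moreover, as $n\to\infty$, the law of $a_e$ tends to $\mathrm{Bin}(h,x_{t+1})$, and $\mathbb P(v\in S_t)\to Q_{k+1}(cg'(x_t))$. Taking expectations in (10),
$$\liminf_{n\to\infty}\frac{\mathbb E\Delta(C)}n\ge cg(x_{t+1})-kQ_{k+1}(cg'(x_t)).$$
Let $t\to\infty$ and apply (3). ∎

## 6. Proof of Theorem 1

The ratio defining $c^*$ is positive and continuous in $\xi$. It tends to $k/w$ as $\xi\to\infty$. As $\xi\to0$, it has order $\xi^{k+1}/\xi^{k(r+1)}=\xi^{1-kr}$, which tends to infinity. So $0<c^*\le k/w$.

If $m>kn/w$, then $\Delta(C)\ge\Delta([n])=wm-kn>0$, and all three properties fail. So assume $m\le kn/w$. Then $\mathcal M_{n,m,h}$ is simple with probability
$$\prod_{i=0}^{m-1}\frac{h!\,\big(\binom nh-i\big)}{n^h}=(1-O(1/n))^m=\Omega(1),$$
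and conditioned on being simple it is distributed as $\mathcal G_{n,m,h}$. It therefore suffices to treat $H=\mathcal M_{n,m,h}$.

### Above the threshold

By passing to subsequences, we may assume that $m/n\to c>c^*$. Lemma 3 gives $\delta:=\max\Phi=\Phi(\hat x)>0$. Since $\Delta(C)\le D$, Propositions 4 and 5 show that both $\mathbb E\Delta(C)$ and $\mathbb ED$ equal $\delta n+o(n)$. By Markov's inequality, $(D-\Delta(C))/n\to0$ in probability.

Replacing one of the $m$ independent edges changes $D$ by at most $w$. The bounded differences inequality [McD] therefore gives
$$\mathbb P(|D-\mathbb ED|\ge t)\le2\exp\big(-2t^2/(mw^2)\big).$$
Hence $D/n$ and $\Delta(C)/n$ both tend to $\delta>0$ in probability. So (ii) fails a.a.s.

### Below the threshold

Let $m\le(1-\varepsilon)c^*n$, and put $c=(1-\varepsilon/2)c^*$. We show that a.a.s. no nonempty set has nonnegative excess.

**Small sets.** Fix $S$ of size $s\ge1$. Put
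$$p=s/n,\qquad z=p^{-(h-1)/w}\ge1,\qquad X_e=(|e\cap S|-r)_+.$$
For $1\le j\le w$ we have
$$\mathbb P(X_e=j)\le\binom h{r+j}p^{r+j}\qquad\text{and}\qquad p^{r+j}z^j=p^{\,r-j(r-1)/w}\le p .$$
Thus $\mathbb Ez^{X_e}\le1+2^hp$, and Markov's inequality gives
$$\mathbb P(\Delta(S)\ge0)\le z^{-ks}(1+2^hp)^m\le z^{-ks}\exp(2^hcs).$$
There are at most $(\mathrm e/p)^s$ sets of size $s$. The probability that one of them has nonnegative excess is therefore at most
$$\big(K(s/n)^\beta\big)^s,\qquad\text{where } K=\exp(1+2^hc),\quad \beta=\frac{k(h-1)}w-1 .$$
Here $\beta>0$ because $kr\ge2$. Choose $\gamma\in(0,1)$ with $K\gamma^\beta\le\frac12$. For $s\le\gamma n$ the bound is at most $2^{-s}$, and for each fixed $s$ it tends to 0. Its sum over $1\le s\le\gamma n$ is therefore $o(1)$.

**Large sets.** Let $\mathcal B$ be the event that some $S$ with $|S|>\gamma n$ has $\Delta_H(S)\ge0$. Add random edges to $H$ until there are $m'=\lfloor cn\rfloor$, and call the result $H'$.

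On $\mathcal B$, choose such a set $S$ before adding the edges. Each new edge raises its excess by at least $g(\gamma)>0$ in expectation. Since $D(H')\ge0$ always,
$$\mathbb P(\mathcal B)\,(m'-m)\,g(\gamma)\le\mathbb ED(H')=o(n),$$
where the last equality follows from Proposition 4 and Lemma 3. As $m'-m=\Omega(n)$, we get $\mathbb P(\mathcal B)\to0$.

So (iii) holds a.a.s., and Theorem 1 is proved. ∎

**Remark (repeated vertices).** In $\mathcal M_{n,m,h}$, one may insist that the $w$ marks of an edge go to distinct vertices. The threshold is unchanged. Only the lower side needs checking.

Let $\bar e$ be the set of distinct vertices of $e$. A.a.s. $|\bar e|\ge h-1\ge w$ for every edge. Repeat the proof of Lemma 2(a) with $\bar e$ in place of $e$ and with $|\bar e|-w$ slots at each edge. The criterion becomes $\max\bar\Delta\le0$, where $\bar\Delta$ is defined using $\bar X_e=(w-|\bar e\setminus S|)_+$ in place of $X_e$.

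If $\bar X_e=j\ge1$, then $r+j$ entries of $e$ lie in $S$ or repeat an earlier entry. For nonempty $S$, each entry does so with conditional probability at most $p+h/n\le(h+1)p$. So the small-set bound holds for $\bar\Delta$, with $(2h+2)^h$ in place of $2^h$.

Finally, $\Delta\le\bar\Delta\le\Delta+wR$, where $R$ counts the edges with a repeated vertex, and $\mathbb ER=O(1)$. So the large-set argument also applies to $\bar\Delta$.

## References

[ACGM] P. Ayre, A. Coja-Oghlan, P. Gao, N. Müller, *The satisfiability threshold for random linear equations*, arXiv:1710.07497.

[ASS] M. Aizenman, R. Sims, S. Starr, *Extended variational principle for the Sherrington–Kirkpatrick spin-glass model*, Phys. Rev. B 68 (2003), 214403.

[CEG+] A. Coja-Oghlan, A. Ergür, P. Gao, S. Hetterich, M. Rolvien, *The rank of sparse random matrices*, Random Structures Algorithms 62 (2023), 68–130.

[CSW] J. Cain, P. Sanders, N. Wormald, *The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation*, SODA 2007.

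[DGM+] M. Dietzfelbinger, A. Goerdt, M. Mitzenmacher, A. Montanari, R. Pagh, M. Rink, *Tight thresholds for cuckoo hashing via XORSAT*, ICALP 2010.

[FKP] N. Fountoulakis, M. Khosla, K. Panagiotou, *The multiple-orientability thresholds for random hypergraphs*, arXiv:1309.6772.

[FM] A. Frieze, P. Melsted, *Maximum matchings in random bipartite graphs and the space utilization of cuckoo hash tables*, Random Structures Algorithms 41 (2012), 334–364.

[FP] N. Fountoulakis, K. Panagiotou, *Sharp load thresholds for cuckoo hashing*, Random Structures Algorithms 41 (2012), 306–333.

[FR] D. Fernholz, V. Ramachandran, *The $k$-orientability thresholds for $G_{n,p}$*, SODA 2007.

[GW] P. Gao, N. Wormald, *Orientability thresholds for random hypergraphs*, arXiv:1009.5489 (2010).

[L] M. Lelarge, *A new approach to the orientation of random hypergraphs*, SODA 2012; arXiv:1201.5335.

[LLM] M. Leconte, M. Lelarge, L. Massoulié, *Convergence of multivariate belief propagation, with applications to cuckoo hashing and load balancing*, arXiv:1207.1659.

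[LP] P.-S. Loh, R. Pagh, *Thresholds for extreme orientability*, arXiv:1202.1111.

[McD] C. McDiarmid, *On the method of bounded differences*, Surveys in Combinatorics (1989), 148–188.

[Mol] M. Molloy, *Cores in random hypergraphs and Boolean formulas*, Random Structures Algorithms 27 (2005), 124–135.

[Mon] A. Montanari, *Estimating random variables from random sparse observations*, European Trans. Telecommunications 19 (2008), 385–403.

[PSW] B. Pittel, J. Spencer, N. Wormald, *Sudden emergence of a giant $k$-core in a random graph*, J. Combin. Theory Ser. B 67 (1996), 111–151.
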